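\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\EE{{\mathbf E}}
\def\PP{{\mathbf P}}
\def\cE{{\mathcal E}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Large distance asymptotics of correlation functions\\ for a periodic box--ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the correlation functions of a periodic box--ball system with prescribed soliton content at large distances. The two point function is obtained at every distance from the solution of a $Q$-system. In the thermodynamic limit this gives the exact correlation length when the soliton amplitudes are bounded. All $N$-point functions cluster exponentially when the soliton density has an exponential tail. When the tail is regularly varying the centred $N$-point functions obey a power law, and we find its exponent and amplitude.
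\end{abstract}

\section{Introduction}
\label{sec:intro}
The free energy of an integrable lattice model is usually far more accessible than its correlation functions. This is already so for the ground state of the XXZ chain~\cite{JM}. For states with arbitrary densities of Bethe strings, the explicit formulae in use concern short distances~\cite{MP}. The periodic box--ball system (PBBS)~\cite{TS,YT} is a crystal limit of vertex models in which solitons play the part of strings~\cite{KTT}. It is thus a natural model in which to ask for correlations at all distances and for arbitrary string densities.

Mada and Tokihiro~\cite{MT1} introduced the $N$-point functions of the PBBS and evaluated the two point function at distances $1$ and $2$. They wrote the general $N$-point function by means of ultradiscrete theta functions, as a sum with at least as many terms as there are states, and they left its asymptotic behaviour as an open problem. In~\cite{MT2} they reached distance $3$ and gave a recursion for a special $N$-point function.

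On the infinite line, invariant measures with independent soliton components were constructed in~\cite{FNRW,FG}, and the thermodynamics of the generalized Gibbs ensemble was developed in~\cite{KMP}. Croydon and Sasada~\cite{CS} obtained three families as limits of periodic Gibbs measures: Bernoulli measures, two-state Markov chains, and Bernoulli measures conditioned to have bounded solitons. In these families the spatial correlations are those of an explicit Markov chain. As far as we know, their decay has not been determined for general soliton densities.

In this paper we treat the asymptotic problem of~\cite{MT1}. We first obtain the two point function for every size, soliton content and distance (Theorem~\ref{thm:finite}). We then let the size tend to infinity, with ball density $\rho=\sum_k k\rho_k<1/2$, where $\rho_k$ is the density of solitons of amplitude $k$. The results are as follows.
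\begin{itemize}
\item If the amplitudes are bounded, the two point function is a finite sum over the roots of an explicit algebraic equation. Every root contributes, so the correlation length is found exactly (Theorem~\ref{thm:bounded}).
\item If $\rho_k$ decays exponentially, all $N$-point functions cluster exponentially, uniformly in $N$ (Theorem~\ref{thm:exp}).
\item If $\sum_{k>x}\rho_k\sim Ax^{-\alpha}$ with $A>0$ and $\alpha>1$, the centred $N$-point function of well separated sites spanning a distance $d$ is asymptotic to $A(1-2\rho)^{N-\alpha}d^{1-\alpha}/(\alpha-1)$ (Theorem~\ref{thm:power}).
\end{itemize}

\bigskip

A state of the PBBS is an $L$-periodic sequence $f:\Z\to\{0,1\}$ with $M<L/2$ ones per period. The $10$-elimination $E$ deletes all adjacent pairs $10$ at once, so it shortens each finite run by one letter. The time evolution exchanges the two letters of every pair that is deleted by some iterate of $E$. It preserves the number $\lambda_k$ of pairs per period deleted at the $k$th step~\cite{YYT}. The $\lambda_k$ are the column lengths of a Young diagram $Y$, and $m_k=\lambda_k-\lambda_{k+1}$ is the number of solitons of amplitude $k$.

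Let $\Omega_Y$ be the set of states with diagram $Y$, and let $\langle\,\cdot\,\rangle_Y$ be the uniform average over it. As in~\cite{MT1} we put
\[
\langle s_1,\ldots,s_N\rangle_Y=\langle f(s_1)\cdots f(s_N)\rangle_Y,\qquad C_Y(d)=\langle 0,d\rangle_Y .
\]
We always take $s_1<\cdots<s_N$. We write $\sigma_x=1-2f(x)$, $(Sf)(x)=f(x+1)$, and $\bar b=1-b$ for a letter $b$. The sequence $E^kf$ has period
\[
L_k=L-2\sum_j\min(j,k)\,m_j\ \ge 1 .
\]
Let $\Omega^{(k)}$ be the set of $L_k$-periodic states whose diagram is $Y$ without its first $k$ columns.

We need the inverse of $E$. Call every site a $0$-slot. Call a $(k-1)$-slot a \emph{$k$-slot} if it carries the same letter as the preceding $(k-1)$-slot. The letters on the $k$-slots form $E^kf$, up to a shift. If $0$ is a $K$-slot and $k\le K$, let $g^{(k)}$ be the sequence of these letters, numbered from the site $0$. Then $g^{(k-1)}$ arises from $g^{(k)}$ by replacing the $i$th letter $b$ by a block,
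\begin{equation}\label{subst}
b\ \mapsto\ \begin{cases} b\,(\bar b b)^{a} & \text{if the next letter is } b,\\ b\,(\bar b b)^{a}\,\bar b & \text{if the next letter is } \bar b,\end{cases}
\qquad a=a^{(k)}_i\ge0 .
\end{equation}
For example, $01|1|1010|0|0|0$ arises from $011000$ with the exponents $(0,0,1,0,0,0)$. The next statement is known. It is a form of the $10$-insertion of~\cite{YYT,MT1} and of the slot decomposition of~\cite{FNRW}; see also~\cite{MSSS,Su}.

\begin{Proposition}\label{prop:bij}
Let $f$ be uniform on the states in $\Omega_Y$ that have a $K$-slot at $0$. Then $g^{(K)},a^{(1)},\ldots,a^{(K)}$ are independent, $g^{(K)}$ is uniform on $\Omega^{(K)}$, and $a^{(k)}$ is uniform on the $L_k$-tuples of nonnegative integers with sum $m_k$.
\end{Proposition}
\begin{proof}
The letters of $g^{(k-1)}$ alternate from one $k$-slot up to the letter just before the next, which gives \eqref{subst}. Conversely, for any exponents, the letters that repeat their predecessor after the substitution are exactly the first letters of the blocks. Counting unequal neighbours gives $2\lambda_k=2\lambda_{k+1}+2\sum_i a_i^{(k)}$. Hence $f\mapsto(g^{(K)},a^{(1)},\ldots,a^{(K)})$ is a bijection onto the product set.
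\end{proof}

\section{Two point functions obtained from a $Q$-system}
\label{sec:two}
In this section $z$, $q_k$ and $\bar q_k$ $(k\ge1)$ are independent indeterminates, and $p_k=L_k/L$. Define power series in $z$ by
\begin{equation}\label{uv}
u_0=z,\quad v_0=1,\qquad v_{k+1}=u_kv_k,\qquad u_k=\frac{\bar q_k\,u_{k-1}}{1-q_kv_k^2}.
\end{equation}
Equivalently, $Q_k=1/v_k$ solves
\begin{equation}\label{Q}
Q_k^2=\bar q_k\,Q_{k-1}Q_{k+1}+q_k,\qquad Q_0=1,\quad Q_1=1/z .
\end{equation}
This is the $A_1$ $Q$-system with coefficients depending on $k$. Related equations govern the thermodynamics of the model~\cite{KMP}. We put
\begin{gather}
t_k=\frac{1-v_k}{1+v_k},\qquad \beta_k=1-t_k^2=\frac{4v_k}{(1+v_k)^2},\nonumber\\
\Psi_k=p_k\beta_kt_{k+1}+p_{k+1}\beta_{k+1}t_k,\qquad
\Phi=\sum_{k\ge0}\Psi_k=t_1+\sum_{k\ge1}p_k\beta_k(t_{k-1}+t_{k+1}).\label{Phi}
\end{gather}
Since $\beta_k=O(z^k)$, only the terms with $k\le d$ contribute to the coefficient $[z^d]\Phi$.

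For $a\ge0$ and $0\le j\le L_k$ let
\[
\varepsilon_k(a,j)=\frac{[y^{m_k-a}](1-y)^{j-L_k}}{[y^{m_k}](1-y)^{-L_k}},
\]
and let $\varepsilon_k(a,j)=0$ for $j>L_k$. For $1\le j\le L_k$ this is the probability that $j$ given entries of $a^{(k)}$ take prescribed values with sum $a$. Let $\cE_k$ be the linear map that replaces $q_k^a\bar q_k^{\,j}$ by $\varepsilon_k(a,j)$, and let $\cE=\prod_k\cE_k$. Then
\begin{equation}\label{umbral}
\cE_k\Big(\frac{\bar q_k}{1-q_kx}\Big)^j=\EE\,x^{a^{(k)}_1+\cdots+a^{(k)}_j}\qquad(0\le j\le L_k).
\end{equation}

For a periodic sequence $\omega$ of power series without constant term, put
\[
H(\omega)=\sum_{i}\sum_{j\ge0}\omega_i\omega_{i+1}\cdots\omega_{i+j-1},
\]
where $i$ runs over one period. The following lemma shows that one elimination acts on $H$ by an affine map.

\begin{Lemma}\label{lem:step}
Let $g$, of period $n$, arise by \eqref{subst} from $g'$, of period $n'$, and let $r_i+1$ be the length of the $i$th block. Let $u\ne0$ and $w$ be power series with $u(0)=0$, and let $v=uw$. Put $\omega_x=u$ if $g_x=g_{x+1}$ and $\omega_x=-v$ otherwise, and put $\omega'_i=u(-v)^{r_i}$. Then
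\[
H(\omega)=\frac{n}{1+v}-\frac{n'v(1+w)}{(1+v)^2}+\frac{u(1+w)^2}{(1+v)^2}\,H(\omega').
\]
\end{Lemma}
\begin{proof}
We have $H(\omega)=\sum_xh_x$, where $h$ is the unique solution of $h_x=1+\omega_xh_{x+1}$. Define $h'$ from $\omega'$ in the same way. Let $y_x=h_x-1/(1+v)$ and $c=u(1+w)/(1+v)$. Then $y_x=-vy_{x+1}$ inside a block, and $y_x=c+uy_{x+1}$ if $x$ is the last site of a block.

Denote by $y_i^-$ and $y_i^+$ the values of $y$ at the first and last sites of block $i$. Then $y_i^+=c+uy^-_{i+1}=c+\omega'_{i+1}y^+_{i+1}$. Therefore $y_i^+=ch'_{i+1}$ and $uy_i^-=c(h'_i-1)$. The sum of $y_x$ over block $i$ is geometric and equals
\[
\frac{y_i^++vy_i^-}{1+v}=\frac{c}{1+v}\,(h'_{i+1}+wh'_i-w).
\]
Summing over $i$ gives the result.
\end{proof}

\begin{Theorem}\label{thm:finite}
For all $L$ and $Y$, and $1\le d<L$,
\[
C_Y(d)=\frac ML-\frac14+\frac18\,\cE\,[z^d]\,\Phi .
\]
\end{Theorem}
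\begin{proof}
Let $\Gamma_k$ be the mean of $H(\omega)/L$ for $g$ uniform on $\Omega^{(k)}$, with $(u,v,w)=(u_k,v_{k+1},v_k)$. In particular $\Gamma_0=\sum_d\langle\sigma_0\sigma_d\rangle_Yz^d$.

The quantity $H(\omega)$ is shift invariant, and every $g$ has $L_{k+1}$ one-slots per period. We may therefore assume that $0$ is a $1$-slot of $g$. By Proposition~\ref{prop:bij}, $g'$ is then uniform on $\Omega^{(k+1)}$ and independent of the exponents $a_i$. Moreover $\omega_i'$ equals $u_kv_{k+1}^{2a_i}$ if $g_i'=g'_{i+1}$, and $-u_kv_{k+1}^{2a_i+1}$ otherwise.

We compare the mean of $H(\omega')/L$ with $\Gamma_{k+1}$, term by term in the number $j$ of factors. For $j\le L_{k+1}$, equations \eqref{uv} and \eqref{umbral} show that the former term is the image of the latter under $\cE_{k+1}$. For $j>L_{k+1}$, the former term contains more than $L_k$ factors $u_k$ or $v_{k+1}$. It is thus divisible by $\bar q_k^{\,L_k+1}$ if $k\ge1$, and by $z^{L+1}$ if $k=0$. The latter term is divisible by $\bar q_{k+1}^{\,j}$. So for $j>L_{k+1}$ all multiples of either term are annihilated by $\cE[z^d]$.

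Write $\equiv$ for equality after applying $\cE[z^d]$. We multiply the identity of Lemma~\ref{lem:step} by $\beta_k$. The coefficient of $H(\omega')$ becomes $\beta_{k+1}$, which contains neither $q_{k+1}$ nor $\bar q_{k+1}$. Hence
\[
\beta_k\Gamma_k\equiv\frac{p_k\beta_k}{1+v_{k+1}}-\frac{p_{k+1}\beta_{k+1}v_k}{1+v_k}+\beta_{k+1}\Gamma_{k+1}.
\]
For $B_k=\beta_k(2\Gamma_k-p_k)$ this reads $B_k\equiv\Psi_k+B_{k+1}$. Since $B_k=O(z^k)$, the relations telescope to $2\Gamma_0-1\equiv\Phi$. Finally, $\langle\sigma_0\sigma_d\rangle_Y=1-4M/L+4C_Y(d)$.
\end{proof}

\section{$N$-point functions in the thermodynamic limit}
\label{sec:limit}
From now on $L\to\infty$, and $Y$ varies so that
\begin{equation}\label{limit}
M/L\to\rho,\qquad m_k/L\to\rho_k\quad(k\ge1),\qquad p:=1-2\sum_kk\rho_k>0 .
\end{equation}
The number $\delta=\rho-\sum_kk\rho_k\ge0$ is the density of balls in solitons of diverging amplitude. Since $p=1-2\rho+2\delta$, the last condition in \eqref{limit} holds whenever $\rho<1/2$. At most $L/j$ solitons have amplitude $j$ or more, so $L_k/L$ converges. We give the symbols of Section~\ref{sec:two} the values
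\[
p_k=1-2\sum_j\min(j,k)\rho_j,\qquad q_k=\frac{\rho_k}{p_k+\rho_k},\qquad \bar q_k=1-q_k,
\]
and we put $\mu_k=\rho_k/p_k$ and $R(x)=\sum_{k>x}\rho_k$. Then $p_k\downarrow p$, $p_k-p_{k+1}=2R(k)$, and
\begin{equation}\label{prec}
p_{k-1}+p_{k+1}=2(1+\mu_k)p_k=2p_k/\bar q_k .
\end{equation}
In terms of falling factorials, for fixed $a,j$ and large $L$,
\begin{equation}\label{geom}
\varepsilon_k(a,j)=\frac{(m_k)_a\,(L_k-1)_j}{(m_k+L_k-1)_{a+j}}\ \longrightarrow\ q_k^a\bar q_k^{\,j}.
\end{equation}
So finitely many of the exponents in \eqref{subst} become independent and geometric.

Let $\PP(a_k=a)=\bar q_kq_k^a$, so that $\EE a_k=\mu_k$. For $b\in\{0,1\}$ we define random words by
\begin{equation}\label{words}
U_0^b=b,\qquad V_k^b=U^b_0U^b_1\cdots U^b_{k-1},\qquad U_k^b=U_{k-1}^b\big(V_k^{\bar b}V_k^b\big)^{a_k}.
\end{equation}
In any product of words all factors, repeated ones included, are independent samples. The word $V_k^1V_k^0$ is a soliton of amplitude $k$ with smaller solitons inserted. By \eqref{uv}, the lengths $|U_k|$ and $|V_k|$ have the generating functions $u_k$ and $v_k$.

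\begin{Lemma}\label{lem:mean}
Almost surely the increasing sequence $U_k^b$ is eventually equal to a finite word $U^b$. Its length $X$ satisfies $\PP(X=1)>0$ and $\EE X=1/p$.
\end{Lemma}
\begin{proof}
The first two claims follow from $\sum_kq_k<\infty$. By \eqref{words}, $\ell_k=\EE|V_k|$ solves the same linear recursion \eqref{prec} as $p_k$, with $\ell_0=0$ and $\ell_1=1$. Thus $p_k\ell_{k+1}-p_{k+1}\ell_k=1$, that is, $p_k\EE|U_k|=1-2R(k)\ell_k$. This gives $\EE|U_k|\le1/p$ and $\ell_k\le k/p$. Since $kR(k)\to0$, we get $\EE|U_k|\to1/p$.
\end{proof}

Write the word $U^bU^b\cdots$ on the sites $0,1,2,\ldots$, and call the first site of each factor a \emph{record}. Let $\langle\,\cdot\,\rangle_b$ be the stationary version of this sequence. For a function $F$ of the sites $\ge0$,
\begin{equation}\label{palm}
\langle F\rangle_b=p\,\EE\sum_{0\le x<X}F\big(S^x(U^bU^b\cdots)\big),
\end{equation}
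where $X$ is the length of the first factor. The law $\langle\,\cdot\,\rangle_0$ is the invariant measure of Ferrari and Gabrielli~\cite{FG} with parameters $q_k$.

By Lemma~\ref{lem:mean} and the renewal theorem~\cite[Ch.~XIII]{Fe}, the probability of a record at $n$ tends to $p$. Consequently, finite windows of $U^bU^b\cdots$ that move away from the origin and from each other become independent, each with the law $\langle\,\cdot\,\rangle_b$. The same holds for the stationary sequence. We refer to this property as \emph{mixing}.

\begin{Proposition}\label{prop:limit}
Under \eqref{limit}, every $N$-point function converges:
\[
\langle s_1,\ldots,s_N\rangle_Y\ \longrightarrow\ \Big(1-\frac\delta p\Big)\langle s_1,\ldots,s_N\rangle_0+\frac\delta p\,\langle s_1,\ldots,s_N\rangle_1 .
\]
\end{Proposition}
\begin{proof}
Apply the substitutions \eqref{subst} of levels $k,k-1,\ldots,1$ with independent geometric exponents. We claim that a letter $b$ followed by $b$ becomes $U_k^b$, and that a letter $b$ followed by $\bar b$ becomes $W_k^b:=U_k^bV_k^{\bar b}$. By induction the two results are
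\[
(W^b_{k-1}W^{\bar b}_{k-1})^{a_k}\,U^b_{k-1}\qquad\text{and}\qquad(W^b_{k-1}W^{\bar b}_{k-1})^{a_k}\,W^b_{k-1}U^{\bar b}_{k-1}.
\]
Regrouping the factors by means of $V^b_{k-1}U^b_{k-1}=V^b_k$ proves the claim.

Let $0\le F\le1$ depend on the sites $0,\ldots,D$, and fix $K$. If $x_1$ is the first positive $K$-slot, shift invariance gives
\[
\langle F\rangle_Y=\frac{L_K}{L}\,\EE\Big[\sum_{0\le x<x_1}F(S^xf)\ \Big|\ 0\text{ is a $K$-slot}\Big].
\]
In one period, $g^{(K)}$ has $L-2M$ more zeros than ones, and $2\lambda_{K+1}$ pairs of unequal neighbours. So the probability that $g^{(K)}_0=\cdots=g^{(K)}_{D+1}=b$ has lower limit at least
\[
\frac12+(-1)^b\,\frac{1-2\rho}{2p_K}-\frac{2(D+1)R(K)}{p_K}.
\]
As $K\to\infty$ this tends to $1-\delta/p$ for $b=0$ and to $\delta/p$ for $b=1$. Given that event, the words produced by the first $D+1$ letters converge in law to independent copies of $U_K^b$, by Proposition~\ref{prop:bij} and \eqref{geom}. These words determine the sum over $x$. Fatou's lemma, first as $L\to\infty$ and then as $K\to\infty$, yields
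\[
\liminf\,\langle F\rangle_Y\ge(1-\delta/p)\langle F\rangle_0+(\delta/p)\langle F\rangle_1 .
\]
The same inequality for $1-F$ gives the matching upper bound.
\end{proof}

\begin{Proposition}\label{prop:two}
The limit $C(d)$ of $C_Y(d)$ satisfies
\begin{equation}\label{Cd}
C(d)=\rho-\frac14+\frac18[z^d]\Phi\quad(d\ge1),\qquad \lim_{d\to\infty}C(d)=\rho^2+\delta(p-\delta).
\end{equation}
The density $\rho$ and the function $C$ determine all the $\rho_k$.
\end{Proposition}
\begin{proof}
The first formula follows from Theorem~\ref{thm:finite} and \eqref{geom}. The word $U^b$ contains exactly one more $b$ than $\bar b$, so $\langle\sigma_0\rangle_b=(-1)^bp$. By mixing, $\langle\sigma_0\sigma_d\rangle_b\to p^2$ for both $b$. Hence $4(C(d)-\rho^2)\to p^2-(p-2\delta)^2$.

Next, $[z]\Phi=4p_1-2$. For $d\ge2$, \eqref{Phi} and \eqref{prec} show that $[z^d]\Phi$ is a function of $p_1,\ldots,p_{d-1}$ plus the term $8p_d\,\bar q_1^{\,d-1}\bar q_2^{\,d-2}\cdots\bar q_{d-1}$. Here $p_d\bar q_{d-1}=2p_{d-1}p_d/(p_{d-2}+p_d)$ is strictly increasing in $p_d$. So the $p_d$, and with them the $\rho_k$, are determined successively.
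\end{proof}

Thus there is long range order exactly when $\delta>0$. Proposition~\ref{prop:limit} reduces that case to the law $\langle\,\cdot\,\rangle_0$ and its image under $0\leftrightarrow1$. In the rest of the paper we assume $\delta=0$, so that $p=1-2\rho$, and we write $\langle\,\cdot\,\rangle$ for the limit $\langle\,\cdot\,\rangle_0$.

\section{Asymptotics for solitons of bounded amplitude}
\label{sec:bounded}
Suppose that $\rho_K>0$ and $\rho_k=0$ for $k>K$. Then $u_k=u_K$ and $p_k=p$ for $k\ge K$. For such $k$ we have $(1+u_K)/(1-u_K)=(1-t_kt_{k+1})/(t_{k+1}-t_k)$, and hence $\Psi_k=p(\beta_k-\beta_{k+1})(1+u_K)/(1-u_K)$. So $\Phi$ is the rational function
\begin{equation}\label{rational}
\Phi=\sum_{k<n}\Psi_k+p\,\beta_n\frac{1+u_K}{1-u_K}\qquad\text{for any }n\ge K .
\end{equation}
We shall show that the apparent poles at $v_k=-1$ all cancel, and that no pole at $u_K=1$ does. Rational functions are evaluated on the Riemann sphere.

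\begin{Lemma}\label{lem:values}
Let $\zeta\in\C\cup\{\infty\}$. There is no $k$ with $v_k(\zeta)=v_{k+1}(\zeta)=-1$. If $u_K(\zeta)=1$, then $v_K(\zeta)\notin\{0,-1,\infty\}$.
\end{Lemma}
\begin{proof}
We read \eqref{uv} backwards:
\[
u_{k-1}=\frac{u_k(1-q_kv_k^2)}{\bar q_k},\qquad v_{k-1}=\frac{\bar q_kv_k}{u_k(1-q_kv_k^2)}.
\]
At $\zeta$, the property ``$v_k=-1$ and $u_k=1$'' passes from $k$ to $k-1$. So does the property ``$v_k=0$ and $u_k\ne0$'', where $u_k=\infty$ is allowed. Since $v_0=1$, neither property holds for any $k$. It remains to exclude $u_K=1$ with $v_K=\infty$. As $q_K>0$, this would give $v_{K-1}=0$ and $u_{K-1}=\infty$, which is the second property.
\end{proof}

\begin{Lemma}\label{lem:regular}
If $v_n(\zeta)\ne-1$, then $\sum_{k<n}\Psi_k$ is regular at $\zeta$.
\end{Lemma}
\begin{proof}
The function $t_j$ has a pole at $\zeta$ only if $v_j(\zeta)=-1$. Let $0<j<n$ be such an index. By Lemma~\ref{lem:values}, $t_{j-1}$ and $t_{j+1}$ are regular at $\zeta$, and the pairs $\{j-1,j\}$ for different such $j$ are disjoint. It is therefore enough to show that
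\[
\Psi_{j-1}+\Psi_j=t_j\,(p_{j-1}\beta_{j-1}+p_{j+1}\beta_{j+1})+p_j\beta_j\,(t_{j-1}+t_{j+1})
\]
is bounded near $\zeta$. Since $q_j+\bar q_j=1$, equation \eqref{Q} says $Q_j^2-1=\bar q_j(Q_{j-1}Q_{j+1}-1)$, or
\[
t_{j-1}+t_{j+1}=\frac{2t_j(1-t_{j-1})(1-t_{j+1})}{\bar q_j(1-t_j)^2}.
\]
In particular $t_{j+1}=-t_{j-1}+O(1/t_j)$ near $\zeta$. Substituting both relations, we obtain
\[
\Psi_{j-1}+\Psi_j=t_j\beta_{j-1}\big(p_{j-1}+p_{j+1}-2p_j/\bar q_j\big)+O(1).
\]
The bracket vanishes by \eqref{prec}.
\end{proof}

\begin{Theorem}\label{thm:bounded}
Let $K$ be the largest amplitude with $\rho_K>0$, and let $Z$ be the set of solutions $\zeta\ne1$ of $u_K(\zeta)=1$. Then $Z$ is a nonempty finite subset of $\{1<|z|<\infty\}$, and the following hold.
\begin{enumerate}
\item[(i)] For every $d\ge1$,
\begin{equation}\label{residues}
C(d)-\rho^2=p\sum_{\zeta\in Z}\Res_{z=\zeta}\ \frac{v_K(z)}{(1+v_K(z))^2}\,\frac{z^{-d-1}}{u_K(z)-1}.
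\end{equation}
The term of a root $\zeta$ of multiplicity $m$ is $\zeta^{-d}$ times a nonzero polynomial in $d$ of degree $m-1$. In particular
\[
\limsup_{d\to\infty}|C(d)-\rho^2|^{1/d}=e^{-1/\xi},\qquad \frac1\xi=\min_{\zeta\in Z}\log|\zeta| .
\]
\item[(ii)] For Lebesgue almost every $(q_1,\ldots,q_K)$, the set $Z$ has $2^K-1$ elements counted with multiplicity, and the same roots govern every $N$-point function. Namely, as a function of one gap $d=s_{j+1}-s_j\ge1$, with the other gaps fixed,
\[
\langle s_1,\ldots,s_N\rangle=\langle s_1,\ldots,s_j\rangle\langle s_{j+1},\ldots,s_N\rangle+\sum_{\zeta\in Z}P_\zeta(d)\,\zeta^{-d},
\]
where $P_\zeta$ is a polynomial of degree less than the multiplicity of $\zeta$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We have $u_K=\EE z^X$ and $\PP(X=1)>0$. So the only root of $u_K=1$ in $|z|\le1$ is $z=1$, and it is simple, with $u_K'(1)=1/p$. The function $u_K$ is odd, so $u_K(\infty)\in\{0,\infty\}$. It vanishes at $0$ and is not linear, so it has degree at least $2$. The claims about $Z$ follow.

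(i) Let $u_K(\zeta)\ne1$. By Lemma~\ref{lem:values} we can choose $n\in\{K,K+1\}$ with $v_n(\zeta)\ne-1$. Then \eqref{rational} and Lemma~\ref{lem:regular} show that $\Phi$ is regular at $\zeta$. This includes $\zeta=\infty$.

Let $u_K(\zeta)=1$. The same lemmas with $n=K$ show that $\beta_K(\zeta)$ is finite and nonzero, and that $\Phi-2p\beta_K/(1-u_K)$ is regular at $\zeta$. So the poles of $\Phi$ are exactly the roots of $u_K=1$, with the same multiplicities.

By \eqref{Cd}, $C(d)-\rho^2=\frac18[z^d]\Phi-\frac14p^2$. We apply the residue theorem to $z^{-d-1}\Phi$, which is $O(z^{-2})$ at infinity. The root $z=1$ contributes $p^2/4$, and the other roots give \eqref{residues}. The series $\sum_d(C(d)-\rho^2)z^d$ therefore has radius of convergence $\min_Z|\zeta|$.

(ii) We use the carrier with numbered seats of~\cite{MSSS}. Let $\gamma_k(x)$ be the letter on the last $(k-1)$-slot at or before $x$, and let $\gamma=(\gamma_1,\ldots,\gamma_K)$. The $K$-slots are the records, so $\gamma_{K+1}=0$. The site $x+1$ is a $k$-slot exactly when its letter equals each of $\gamma_1(x),\ldots,\gamma_k(x)$. Thus $\gamma(x)$ and that letter determine $\gamma(x+1)$.

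Give the site $x+1$ the weight $0$ if it is a $K$-slot with letter $1$. Otherwise let its weight be the product over $1\le k\le K$ of the following factors: $\bar q_k$ if it is a $k$-slot; $q_k$ if it is a $(k-1)$-slot but not a $k$-slot and has the letter $\gamma_{k+1}(x)$; and $1$ in the remaining cases. The factors $q_k$ count the pairs $\bar bb$ in \eqref{subst}. The values of $U^0$ correspond to the paths from $\gamma=\mathbf 0$ to $\gamma=\mathbf 0$ whose first site, and no other, is a $K$-slot. The probability of such a word is the product of the weights of its sites.

Let $T_b$ be the matrix of weights for the letter $b$, indexed by the values of $\gamma$ that have positive probability. Let $T=T_0+T_1$; its size is at most $2^K$. We sum over the paths from the last record before $s_1$ to the end of the factor $U^0$ containing $s_N$. This gives
\[
\langle s_1,\ldots,s_N\rangle=\mathbf l\;T_1T^{s_2-s_1-1}T_1\cdots T^{s_N-s_{N-1}-1}T_1\,\mathbf r
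\]
with fixed nonnegative vectors $\mathbf l$ and $\mathbf r$. Their entries are finite, because $\mathbf l_\gamma\mathbf r_\gamma$ is the stationary probability of $\gamma$. In the same way,
\[
\frac1{1-u_K}=1+z\,\bar q_1\cdots\bar q_K\,\big[(1-zT)^{-1}\big]_{\mathbf 0\mathbf 0}.
\]
So each root of $u_K=1$ is a zero of $\det(1-zT)$ of at least the same multiplicity.

Now fix $q_1,\ldots,q_{k-1}$. For all but finitely many $q_k$, the equation $q_kv_k^2=1$ has $2\deg v_k$ distinct solutions, none of which is a zero of $u_{k-1}$. They are poles of both $u_k$ and $v_{k+1}$. Since $\deg v_1=1$, we get $\deg u_K\ge2^K$ for almost every $(q_1,\ldots,q_K)$. In that case $T$ has size $2^K$, and its eigenvalues are exactly $1$ and the numbers $1/\zeta$, $\zeta\in Z$, with multiplicities. The Jordan decomposition of $T$ gives the expansion, and mixing identifies its constant term.
\end{proof}

\section{Asymptotics for solitons of unbounded amplitude}
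\label{sec:unbounded}
When infinitely many $\rho_k$ are nonzero, we use the records in place of a finite transfer matrix. Let $A$ depend on the sites $\le0$ and $B$ on the sites $\ge0$, with $|A|,|B|\le1$ and $\langle A\rangle=\langle B\rangle=0$. Let $\mathcal N_d$ be the event that none of the sites $1,\ldots,d$ is a record; its probability is $p\,\EE(X-d)_+$. A semicolon will denote restriction of an average to an event. Put
\begin{align*}
\phi(z)&=\sum_{n\ge1}\langle A;\ \text{the first positive record is }n\rangle\, z^n,\\
\psi(z)&=\sum_{n\ge0}\EE\big[B(S^n(U^0U^0\cdots));\ X>n\big]z^n,\\
\theta(z)&=\sum_{n\ge0}\PP(X>n)z^n=\frac{1-\EE z^X}{1-z}.
\end{align*}
The $n$th coefficients of $\phi$ and $\psi$ are at most $\PP(X\ge n)$ in modulus, and $\phi(1)=\psi(1)=0$. By Lemma~\ref{lem:mean}, $\theta$ has no zero in $|z|\le1$. Decomposing according to the first and the last record in $\{1,\ldots,d\}$, we obtain
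\begin{equation}\label{renewal}
\langle A\cdot B\circ S^d\rangle=\langle A\cdot B\circ S^d;\ \mathcal N_d\rangle+[z^d]\,\frac{\phi(z)\psi(z)}{(1-z)\theta(z)} .
\end{equation}
To use this identity we need bounds on the tail of $X$. Put $\kappa=2+1/p$ and $U_\infty=U$.

\begin{Lemma}\label{lem:moment}
For every $J$ there is $\tau_J\in(0,1]$ with the following property. If $0<\tau\le\tau_J$, $J\le K\le\infty$ and
\begin{equation}\label{small}
\sum_{J<k\le K}k\mu_k\,e^{2\kappa\tau k}\le\frac1{4\kappa},
\end{equation}
then $\EE e^{\tau|U_K|}\le e^{\kappa\tau}$.
\end{Lemma}
\begin{proof}
By induction on $J$, $|U_J|$ has a finite exponential moment. Its mean is at most $1/p$, so $\EE e^{\tau|U_J|}\le e^{(\kappa-1)\tau}$ for small $\tau$. Let $J<k\le K$, and suppose that $\EE e^{\tau|U_j|}\le e^{\kappa\tau}$ for all $j<k$. For $J<i\le k$ we then have
\[
x_i:=\mu_i\big((\EE e^{\tau|V_i|})^2-1\big)\le2\kappa\tau\, i\mu_i\,e^{2\kappa\tau i}.
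\]
Hence $\sum_i x_i\le\tau/2\le1/2$. By \eqref{words},
\[
\EE e^{\tau|U_k|}=\EE e^{\tau|U_J|}\prod_{J<i\le k}(1-x_i)^{-1}\le e^{(\kappa-1)\tau+2\sum_i x_i}\le e^{\kappa\tau}.
\]
The case $K=\infty$ follows by monotone convergence.
\end{proof}

\begin{Theorem}\label{thm:exp}
Suppose that $\limsup_k\rho_k^{1/k}<1$. There are $c_1,c_2>0$ such that, for all $N$, all sites and all $j<N$,
\[
\big|\langle s_1,\ldots,s_N\rangle-\langle s_1,\ldots,s_j\rangle\langle s_{j+1},\ldots,s_N\rangle\big|\le c_1e^{-c_2(s_{j+1}-s_j)} .
\]
\end{Theorem}
\begin{proof}
Condition \eqref{small} holds with $K=\infty$ if $J$ is large and $\tau$ is small. So $X$ has a finite exponential moment, and the probability of $\mathcal N_d$ decays exponentially. Since $\phi(1)=0$, the last function in \eqref{renewal} is holomorphic and bounded on a disc of radius larger than $1$, uniformly in $A$ and $B$. Its coefficients decay exponentially by Cauchy's estimate. We take for $A$ and $B$ the centred versions of $\prod_{i\le j}f(s_i-s_j)$ and $\prod_{i>j}f(s_i-s_{j+1})$.
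\end{proof}

For the rest of this section we assume that $R$ is regularly varying with index $-\alpha<-1$. That is, $R>0$ and $R(\lambda x)/R(x)\to\lambda^{-\alpha}$ as $x\to\infty$, for all $\lambda>0$. Karamata's theorem and Potter's bound~\cite[\S1.5]{BGT} give
\begin{equation}\label{karamata}
\int_x^\infty R\sim\frac{xR(x)}{\alpha-1},\qquad \sum_{k>x}k\mu_k=O(xR(x)),\qquad R(n/j)=O\big(j^{\alpha+1}R(n)\big),
\end{equation}
the last uniformly in $n\ge0$ and $j\ge1$. Part (ii) of the next lemma is a scalar form of the improved decay for observables of mean zero found by Gou\"ezel~\cite{Go}. We include a proof.

\begin{Lemma}\label{lem:tail}
{\rm(i)} There is $\eta_0>0$ such that $\EE(|U_K|-x)_+=O(x^{-\alpha})$ uniformly for $K\le\eta_0x$. Moreover $\PP(X>x)=O(R(x))$.

{\rm(ii)} The last term of \eqref{renewal} is $o(dR(d))$, uniformly in $A$ and $B$.
\end{Lemma}
\begin{proof}
(i) By monotonicity we may take $K=\lfloor\eta_0x\rfloor$. Let $\tau=(\alpha+1)x^{-1}\log x$. The terms of \eqref{small} with $k\le x/\log x$ add up to at most $e^{2\kappa(\alpha+1)}\sum_{k>J}k\mu_k$. This is less than $1/(8\kappa)$ for a suitable fixed $J$. The other terms add up to at most $x^{2\kappa(\alpha+1)\eta_0+1-\alpha+o(1)}$, which tends to $0$ if $\eta_0$ is small.

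For large $x$, Lemma~\ref{lem:moment} therefore gives $\PP(|U_K|>y)\le e^{\kappa-\tau y}$ for all $y$. Integration over $y>x$ gives the first bound. The second follows from $\PP(X>x)\le\PP(|U_K|>x)+\sum_{k>K}q_k$.

(ii) Call a power series admissible if its $n$th coefficient is $O(R(n))$. Products of admissible series are admissible. By (i), $\phi$, $\psi$ and $\theta$ are admissible, with constants independent of $A$ and $B$.

We show that $1/\theta$ is admissible. By Wiener's lemma its coefficients are absolutely summable. So there is a polynomial $P$ such that $\chi=1-P\theta$ has $\ell^1$-norm $\|\chi\|<1$. Among $j$ indices with sum $n$, one is at least $n/j$. Hence $[z^n]\chi^j=O(j^{\alpha+2}\|\chi\|^{j-1}R(n))$ by \eqref{karamata}, and $1/\theta=P\sum_j\chi^j$ is admissible.

Let $\psi_m=[z^m]\psi$, and let $e_n$ be the $n$th coefficient of $\phi/((1-z)\theta)$. Then $e_n-e_{n-1}=O(R(n))$. Since $\phi(1)=0$, we also have $e_n=O((n+1)R(n))$. Since $\psi(1)=0$, the term to be estimated equals
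\[
\sum_{m\le d/2}\psi_m(e_{d-m}-e_d)\ -\ e_d\sum_{m>d/2}\psi_m\ +\sum_{d/2<m\le d}\psi_me_{d-m}.
\]
The middle term is $O(d^2R(d)^2)$. The other two are $O\big(R(d)\sum_{m\le d}(m+1)R(m)\big)$. All three are $o(dR(d))$, because $mR(m)\to0$.
\end{proof}

It remains to evaluate the first term of \eqref{renewal}. As for on/off processes with heavy tails~\cite{HRS}, it comes from a single long cycle. Here that cycle contains one large soliton, whose two halves are described by the infinite words $V^b=U_0^bU_1^bU_2^b\cdots$.

\begin{Lemma}\label{lem:inside}
As $k\to\infty$, $|V_k^b|/k\to1/p$ in $L^1$, and the total variation distance between the laws of $V_k^bU^bU^b\cdots$ and $V^b$ tends to $0$. Letters of $V^b$ at positions that move away from the origin and from each other become independent, with mean $\langle f(0)\rangle_b$.
\end{Lemma}
\begin{proof}
Extend each factor $U_j^b$ of $V^b$ to a copy of $U^b$. The two differ with probability at most $\sum_{i>j}q_i$. This is summable in $j$, since $\sum_i iq_i<\infty$, and the claim on total variation follows. For fixed $J$, the word $V_J^bU^bU^b\cdots$ is mixing, and the lengths of its factors obey the law of large numbers. Letting $J\to\infty$ transfers both properties to $V^b$. The convergence of $|V_k^b|/k$ holds in $L^1$ because the means converge, by Lemma~\ref{lem:mean}.
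\end{proof}

\begin{Theorem}\label{thm:power}
Suppose that $R(x)=\sum_{k>x}\rho_k$ is regularly varying with index $-\alpha<-1$. Fix $N\ge2$ and $c>0$. If $d=s_N-s_1\to\infty$ with all gaps $s_{i+1}-s_i\ge cd$, then
\[
\Big\langle\prod_{i=1}^N\big(f(s_i)-\rho\big)\Big\rangle\ \sim\ \frac{(1-2\rho)^{N-\alpha}}{\alpha-1}\;d\,R(d).
\]
In particular $C(d)-\rho^2\sim(1-2\rho)^{2-\alpha}\,dR(d)/(\alpha-1)$.
\end{Theorem}
\begin{proof}
Let $s_1=0$ and $\tilde f=f-\rho$. Put $A=\tilde f(0)$ and $B'=\prod_{i\ge2}\tilde f(s_i-s_2)$. We apply \eqref{renewal} at distance $s_2$ with $B=(B'-\langle B'\rangle)/2$. By mixing, $\langle B'\rangle\to0$. By Lemma~\ref{lem:tail}(i), $\mathcal N_{s_2}$ has probability $O(dR(d))$. So Lemma~\ref{lem:tail}(ii) and \eqref{palm} give
\[
\Big\langle\prod_i\tilde f(s_i)\Big\rangle=p\,\EE\Sigma+o(dR(d)),\qquad \Sigma=\sum_{0\le x<X-s_2}\ \prod_i\tilde f(x+s_i),
\]
where $\Sigma$ is evaluated on $U^0U^0\cdots$.

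Let $K=\lfloor\min(\eta_0,p)\,s_2\rfloor$. The first factor of this word is $U_K^0\prod_{k>K}(V_k^1V_k^0)^{a_k}$. We split $\EE\Sigma$ according to the value of $\nu=\sum_{k>K}a_k$.

The event $\nu=0$ contributes at most $\EE(|U_K|-s_2)_+=o(dR(d))$ in modulus, by Lemma~\ref{lem:tail}(i).

On the event $\nu\ge2$ we use $|\Sigma|\le X$. Given $(a_k)_{k>K}$, the mean of $X$ is then at most $(3/p)\sum_{k>K}ka_k$. Since $\EE a_k(a_k-1)=2\mu_k^2$, this event contributes at most
\[
\frac3p\,\EE\Big[(\nu-1)\sum_{k>K}ka_k\Big]\le\frac6p\sum_{j>K}\mu_j\sum_{k>K}k\mu_k=O(dR(d)^2).
\]

Finally, let $k>K$ and condition on $\nu=a_k=1$. This event has probability $q_k\prod_{j>K}\bar q_j=(1+o(1))\rho_k/p$. Here and below the errors are uniform in $k>K$ as $d\to\infty$. By Lemma~\ref{lem:inside}, $X/k\to2/p$ in $L^1$, so the upper limit in $\Sigma$ can be replaced by $2k/p-s_2$ at a mean cost $o(k)$. By the same lemma we may assume, up to an event of probability $o(1)$, that the whole word is $U_K^0V_k^1V^0$. We regard $V_k^1$ as an initial part of $V^1$.

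Fix $\eta>0$, and consider those $x$ for which every $x+s_i$ is at distance at least $\eta k$ from both $0$ and $k/p$. This leaves out $O(\eta k)$ values of $x$. Recall that $\EE|U_K|\le1/p$. With probability $1-o(1)$, the sites $x+s_i<k/p$ therefore lie in $V_k^1$ and the others lie in $V^0$, each at distance at least $\eta k/2$ from the beginning of that word.

If $x+d<k/p$, all $N$ sites lie in $V_k^1$. By Lemma~\ref{lem:inside} their letters become independent with mean $1-\rho$, so the mean of the product tends to $(1-2\rho)^N=p^N$. If $x+d>k/p$, at least one site lies in $V^0$. Given $U_K^0$ and $V_k^1$, the letters in $V^0$ become independent with mean $\rho$, so the mean of the product tends to $0$.

As $\eta$ is arbitrary, the conditional mean of $\Sigma$ is $p^N(k/p-d)_++o(k)$. We sum over $k>K$, using $K\le pd$ and \eqref{karamata}, and find
\[
p\,\EE\Sigma=p^{N-1}\sum_k\rho_k(k-pd)_++o(dR(d))=p^{N-1}\int_{pd}^\infty R+o(dR(d)).
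\]
The integral is asymptotic to $p^{1-\alpha}dR(d)/(\alpha-1)$.
\end{proof}

\section{Concluding remarks}
We have expressed the two point function of the PBBS at every distance through the $Q$-system \eqref{Q}. We have also related the decay of the limiting $N$-point functions to the distribution of soliton amplitudes. Bounded amplitudes give a correlation length determined by an algebraic equation, exponential tails give exponential clustering, and regularly varying tails give power laws. Every positive exponent $\alpha-1$ occurs, since any densities with $\sum_k k\rho_k<1/2$ are realized by $m_k=\lfloor L\rho_k\rfloor$. A positive density of balls in diverging solitons gives long range order.

Some cases remain open. In Sections~\ref{sec:limit}--\ref{sec:unbounded} the size tends to infinity before the distance, and the close packed case $p=0$ is excluded. Intermediate tails, such as stretched exponential ones, are not covered. Theorem~\ref{thm:exp} does not identify the optimal rate. No general lower bound can accompany it, because the Bernoulli measures belong to the family considered here~\cite{FG} and have $C(d)=\rho^2$ for all $d\ge1$. It would also be interesting to know whether \eqref{Phi} has a deformation that describes the XXZ chain with prescribed string densities.

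\appendix
\section{Examples of the correlation function}
\begin{description}
\item[(a)] Expanding \eqref{Phi} to third order, with $p_k=L_k/L$, we get from Theorem~\ref{thm:finite}
\begin{align*}
C_Y(1)&=\frac ML-\frac{1-p_1}2,\qquad C_Y(2)=\frac ML-p_1+p_2\,\varepsilon_1(0,1),\\
C_Y(3)&=\frac ML-\frac{1-3p_1}2-(p_1+p_2)\,\varepsilon_1(0,1)+p_3\,\varepsilon_1(0,2)\,\varepsilon_2(0,1).
\end{align*}
For $L=12$ and soliton amplitudes $(3,1,1)$ we have $(p_1,p_2,p_3)=(\frac12,\frac13,\frac16)$, $\varepsilon_1(0,1)=\frac57$, $\varepsilon_1(0,2)=\frac{10}{21}$ and $\varepsilon_2(0,1)=1$. The three values are $\frac16$, $\frac{13}{84}$ and $\frac{19}{126}$, in agreement with the appendix of~\cite{MT1}.

\item[(b)] Suppose that all solitons have amplitude $K$, and write $q=q_K$. Then $v_K=z^K$ and $u_K=\bar qz/(1-qz^{2K})$. The set $Z$ consists of the roots $\zeta\ne1$ of $q\zeta^{2K}+\bar q\zeta=1$, which are simple, and \eqref{residues} becomes
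\[
C(d)=\rho^2+(1-2\rho)\sum_{\zeta\in Z}\frac{\zeta^K}{(1+\zeta^K)^2}\ \frac{\bar q\,\zeta^{1-d}}{2K-(2K-1)\bar q\zeta}.
\]
For $K=1$ this is $\rho^2+\rho(1-\rho)\big(-\rho/(1-\rho)\big)^d$, the two point function of the hard-core lattice gas.
\end{description}

\end{document}
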